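\documentclass[aps,pre,twocolumn,groupedaddress]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title{Exact critical width and a hierarchy of stable bubble-drop states in the two-dimensional sine-Gordon model with a localized force}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A localized force can hold closed sine-Gordon kinks against collapse. For a dipole force of length $1/B$ and width $\sigma$, stable bubbles and drops have been seen in simulations, and their critical width has been estimated as $3.7$. In this work, we prove that these structures exist and that the exact critical width is $\sigma_*=8/\pi^{3/2}\simeq1.437$. For $\sigma\le\sigma_*$ and every $0<B<1$, the localized stationary state is unique and attracts all damped solutions of finite energy. For $\sigma>\sigma_*$ and small $B$, there is a nonlinearly stable state with exactly $m$ drop walls and $n$ bubble walls for every pair $(m,n)$ up to order $\sigma/[B(1+B\sigma)]$. At least of order $B^{-2}$ stable states therefore coexist. The same threshold, $8/\pi$ for the injected current per unit length, holds for a general class of localized forces.
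\end{abstract}

\maketitle

\section{Introduction}

Solitons in real media meet defects. Besides scattering them, a defect can hold in place a structure that the homogeneous medium would destroy \cite{Kivshar1989}. Josephson junctions (JJ's) are a standard example. Their phase obeys the sine-Gordon (sG) equation \cite{Barone1982}, and a current dipole acts on it as a localized force that creates and pins fluxons \cite{Ustinov2002,Malomed2004}.

In two dimensions a kink can close into a loop. A free loop shrinks under its own tension \cite{Christiansen1978}, and the unforced equation has no nontrivial localized stationary solution \cite{Derrick1964}. Garc\'ia-\~Nustes, Mar\'in and Gonz\'alez \cite{GMG2017} found numerically that a dipole force of length $1/B$ and width $\sigma$ changes this. A line soliton breaks up on the force and leaves behind a stable bubble, a drop, or a bound state of both. They explained the breakup with the one-dimensional theory of shape modes \cite{Gonzalez2002}. By balancing the force against the kink-antikink attraction, they also estimated that every structure collapses below $\sigma\simeq3.7$.

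Later simulations treated arrays of such forces \cite{Marin2018}. Castro-Montes \emph{et al.} \cite{Castro2020} constructed a ring-shaped force for which a prescribed radial bubble is an exact solution, and studied its linear stability, analytically in the limit of large radius. The response of that bubble to microwaves was examined in Ref.~\cite{Castro2025}. For double-well energies, stable walls can be obtained from a sharp-interface limit \cite{Kohn1989}, but that limit does not describe a force whose width is comparable to that of a kink. To our knowledge, neither the existence of the structures of Ref.~\cite{GMG2017} nor their threshold has been established.

In this work, we prove both. The critical width is $8/\pi^{3/2}$, less than half of the earlier estimate. Below it every structure collapses. Above it a sufficiently long force sustains bubbles, drops and bound states with independently prescribed numbers of walls, all stable under the full nonlinear dynamics.

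The paper is organized as follows. Section~\ref{Sec:2} introduces the model and states the two theorems. Section~\ref{Sec:3} proves them and applies the method to specific parameter values. Section~\ref{Sec:4} treats other forces and the connection with phase transitions. Section~\ref{Sec:5} contains our conclusions.

\section{Two-dimensional model and the energy of localized structures}\label{Sec:2}

Consider the perturbed sG equation of Ref.~\cite{GMG2017} on the whole plane,
\begin{gather}
\partial_{tt}\phi+\gamma\partial_t\phi=\nabla^2\phi-\sin\phi+F(x,y),\label{sG}\\
F(x,y)=-2a\,\frac{\sinh(Bx)}{\cosh^2(Bx)}\,e^{-y^2/\sigma^2},\label{force}
\end{gather}
where $a=1-B^2$, $\gamma\ge0$ and $\sigma>0$. We assume $0<B<1$, the range in which the structures were observed. Then $|F|\le a<1$. The force is positive for $x<0$, and each lobe has total strength
\[
Q=\int_{x<0}F=\frac{2a\sqrt\pi\,\sigma}{B}.
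\]

We are interested in what remains once the line soliton has left, so we take $\phi\in H^1(\R^2)$. With $U(\phi)=1-\cos\phi$, the static energy is
\begin{equation}
E[\phi]=\int\Big(\tfrac12|\nabla\phi|^2+U(\phi)-F\phi\Big).
\end{equation}
We write $\|\cdot\|$ for the $H^1$ norm and $\|\cdot\|_p$ for the $L^p$ norm. Since the nonlinearity is Lipschitz, Eq.~\eqref{sG} is globally well posed for $(\phi,\partial_t\phi)\in H^1\times L^2$, and
\begin{equation}\label{diss}
\frac{d}{dt}\Big(\tfrac12\|\partial_t\phi\|_2^2+E[\phi]\Big)=-\gamma\|\partial_t\phi\|_2^2 .
\end{equation}

A \emph{state} is a critical point of $E$, that is, an $H^1$ solution of $-\nabla^2\phi+\sin\phi=F$. By elliptic regularity a state is smooth, lies in $H^2$ and tends to zero at infinity. Comparison with $Ce^{-c|\mathbf r|}$ shows that the decay is exponential. The mirror map $\bar\phi(x,y)=-\phi(-x,y)$ preserves $E$.

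The core of a kink lies where $\phi$ is an odd multiple of $\pi$. We say that a state has \emph{type} $(m,n)$ if $\max\phi$ exceeds exactly $m$ of the numbers $\pi,3\pi,\dots$, and $\max(-\phi)$ exceeds exactly $n$ of them. Type $(1,0)$ is a drop, $(0,1)$ is a bubble, $(0,2)$ is a two-kink bubble, and a state with $m,n\ge1$ is a bubble-drop bound state. The mirror map exchanges $m$ and $n$.

A state is called \emph{stable} if it is Lyapunov stable in $H^1\times L^2$ for every $\gamma\ge0$ and asymptotically stable for every $\gamma>0$. No symmetry is imposed on the perturbations. Set
\[
\sigma_*=8/\pi^{3/2}=1.4367\ldots
\]

\begin{theorem}\label{T1}
Suppose that
\begin{equation}\label{small}
(1-B^2)\min\{\sqrt\pi\,\sigma,\;2/B\}<8/\pi ,
\end{equation}
which holds in particular for $\sigma\le\sigma_*$. Then there is exactly one state. It is stable and satisfies $|\phi|<\pi/2$. For $\gamma>0$, every solution of Eq.~\eqref{sG} in $H^1\times L^2$ converges to it.
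\end{theorem}

\begin{theorem}\label{T2}
For every $\sigma_0>\sigma_*$ there are $B_0,c>0$ with the following property. If $\sigma\ge\sigma_0$ and $B\le B_0$, then a stable state of type $(m,n)$ exists for all integers
\begin{equation}\label{count}
0\le m,n\le\frac{c\,\sigma}{B(1+B\sigma)} .
\end{equation}
\end{theorem}

Let $\sigma_c(B)$ be the infimum of the widths for which a stable state of type other than $(0,0)$ exists. The two theorems give
\begin{equation}\label{sharp}
\sigma_c(B)\ge\frac{\sigma_*}{1-B^2},\qquad \lim_{B\to0}\sigma_c(B)=\sigma_* .
\end{equation}
Thus $\sigma_*$ is the exact critical width of the family \eqref{force}.

The proofs rest on the following properties of the energy. We use the function $\Theta(s)=\int_0^{|s|}\sqrt{2U}$, which satisfies $\Theta(2\pi)=8$ and the usual kink bound \cite{Modica1987}
\begin{equation}\label{bog}
|\nabla\Theta(\phi)|\le\tfrac12|\nabla\phi|^2+U(\phi).
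\end{equation}

\begin{lemma}\label{L1}
(a) $E$ is bounded below and weakly lower semicontinuous, and its sublevel sets are bounded in $H^1$.

(b) If $E[\phi_j]$ is bounded and $E'[\phi_j]\to0$ in $H^{-1}$, then a subsequence converges in $H^1$ to a state.

(c) If $\gamma>0$, then for each solution of Eq.~\eqref{sG} there are a state $\phi_*$ and times $t_j\to\infty$ along which $(\phi,\partial_t\phi)\to(\phi_*,0)$ in $H^1\times L^2$.
\end{lemma}

\begin{proof}
(a) Let $D=\int(\frac12|\nabla\phi|^2+U(\phi))$. The Sobolev inequality and \eqref{bog} give $\|\Theta(\phi)\|_2\le CD$. Since $s^2\le C[U(s)+\Theta(s)^2]$, we have $\|\phi\|_2\le C(1+D)$. Hence
\[
\Big|\int F\phi\Big|\le C\|\phi\|_4\le C\|\phi\|_2^{1/2}\|\nabla\phi\|_2^{1/2}\le C(1+D)^{3/4}.
\]
So $E$ is bounded below, and a bound on $E$ bounds $D$ and $\|\phi\|$. Semicontinuity follows from Fatou's lemma.

(b) A subsequence converges weakly to a state $\phi$. Put $r_j=\phi_j-\phi$. If $|\mathbf z_j|\to\infty$, every weak limit $\chi$ of $\phi_j(\cdot+\mathbf z_j)$ is an $H^1$ solution of $\nabla^2\chi=\sin\chi$. The Derrick--Pohozaev identity \cite{Derrick1964} gives $\int U(\chi)=0$, so $\chi=0$. Together with Rellich's theorem, this shows that the $L^2$ norm of $r_j$ on unit disks tends to zero uniformly. For a sequence bounded in $H^1$, Lions' lemma \cite{Lions1984} then gives $\|r_j\|_3\to0$. Testing $E'[\phi_j]-E'[\phi]$ with $r_j$ and using $|1-\cos s|\le|s|$, we obtain
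\[
\|r_j\|^2\le o(1)+\int(|\phi|+|r_j|)\,r_j^2\to0 .
\]

(c) By (a) and \eqref{diss}, the orbit is bounded and $\int_0^\infty\|\partial_t\phi\|_2^2\,dt<\infty$. Following Haraux and Jendoubi \cite{Haraux1999}, put $I=\int A\,\partial_t\phi$, where
\[
A=(1-\nabla^2)^{-1}E'[\phi]=\phi+(1-\nabla^2)^{-1}(\sin\phi-\phi-F).
\]
Then $\|A\|=\|E'[\phi]\|_{H^{-1}}$ and $\|\partial_tA\|_2\le3\|\partial_t\phi\|_2$. Equation~\eqref{sG} gives
\[
\dot I=\int\partial_tA\,\partial_t\phi-\|A\|^2-\gamma I\le C\|\partial_t\phi\|_2^2-\tfrac12\|A\|^2 .
\]
As $I$ is bounded, $\|A\|^2$ is integrable in time. Choose $t_j\to\infty$ with $\|A\|+\|\partial_t\phi\|_2\to0$ and apply (b).
\end{proof}

\section{Analytical results}\label{Sec:3}

\subsection{Stability of trapped states}

Because $|F|<1$, the field is pushed downwards wherever $\sin\phi=1$ and upwards wherever $\sin\phi=-1$. This suggests minimizing $E$ on the sets
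\[
\mathcal C_{m,n}=\Big\{\phi\in H^1:\ -2\pi n-\frac\pi2\le\phi\le2\pi m+\frac\pi2\Big\}.
\]
Minimization between barriers is a classical source of local minima \cite{Brezis1993}. We use analyticity to isolate one of them, an idea known for monotone flows \cite{Jiang1991}.

\begin{lemma}\label{L2}
$E$ attains its minimum on $\mathcal C_{m,n}$. Every minimizer is a state for which the operator $L=-\nabla^2+\cos\phi$ is nonnegative. At least one minimizer is stable.
\end{lemma}

\begin{proof}
Minimizers exist by Lemma~\ref{L1}(a). Outside the allowed interval, replace $U$ by its tangent lines at the endpoints, whose slopes are $\pm1$. Since $|F|<1$, truncating a function to the interval does not increase the modified energy. A minimizer on $\mathcal C_{m,n}$ therefore minimizes the modified energy on all of $H^1$, and so it is a state.

If it reached the upper endpoint, we would have $-\nabla^2\phi=F-1<0$ at a maximum, which is impossible. The lower endpoint is excluded in the same way. Since $H^2\subset L^\infty$, all small $H^2$ perturbations stay in $\mathcal C_{m,n}$, and hence $L\ge0$.

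The set of minimizers is compact by Lemma~\ref{L1}(b). Choose $\phi_*$ in it with the largest value of $\int e^{-|\mathbf r|}\phi$. We claim that there are $c>0$, an integer $p\ge1$ and an $H^1$ neighborhood of $\phi_*$ that contains no other state and in which
\begin{equation}\label{well}
E[\phi]-E[\phi_*]\ge c\,\|\phi-\phi_*\|^{2p}.
\end{equation}

The functional $E$ is $C^2$ on $H^1$, and the essential spectrum of $L$ is $[1,\infty)$. If $L$ has no kernel, $E$ is uniformly convex near $\phi_*$ and the claim holds with $p=1$.

Otherwise, zero is the lowest eigenvalue, so the kernel is spanned by one function $\zeta>0$ with $\|\zeta\|_2=1$. The map $E':H^2\to L^2$ is analytic. The implicit function theorem gives an analytic curve $\phi^s=\phi_*+s\zeta+w(s)$ in $H^2$ such that
\[
w(s)\perp\zeta,\qquad w(s)=O(s^2),\qquad E'[\phi^s]=\Lambda(s)\zeta ,
\]
with orthogonality in $L^2$. Note that $dE[\phi^s]/ds=\Lambda(s)$ and that $\phi^s\in\mathcal C_{m,n}$ for small $s$. If $\Lambda$ vanished identically, all these $\phi^s$ would be minimizers. But $\int e^{-|\mathbf r|}\phi^s$ has a positive derivative at $s=0$, contrary to the choice of $\phi_*$. Since $s=0$ minimizes $E[\phi^s]$, it follows that $\Lambda(s)\sim c's^{2p-1}$ with $c'>0$.

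Every $\phi$ near $\phi_*$ in $H^1$ can be written as $\phi^s+z$ with $z\perp\zeta$. On such $z$, the form $E''$ is uniformly coercive near $\phi_*$, and $\langle E'[\phi^s],z\rangle=0$. Therefore
\[
E[\phi]\ge E[\phi^s]+c\|z\|^2,\qquad\langle E'[\phi],z\rangle\ge c\|z\|^2 .
\]
The first inequality gives \eqref{well}. The second shows that a nearby state has $z=0$, hence $\Lambda(s)=0$ and $s=0$. This proves the claim.

Lyapunov stability follows from \eqref{diss} and \eqref{well}. For $\gamma>0$, an orbit that stays near $\phi_*$ approaches $(\phi_*,0)$ along a sequence of times, by Lemma~\ref{L1}(c) and the claim. Lyapunov stability then gives convergence.
\end{proof}

The next lemma relates the barriers to the number of walls.

\begin{lemma}\label{L3}
A state of type $(m,n)$ with $L\ge0$ belongs to $\mathcal C_{m,n}$.
\end{lemma}

\begin{proof}
Let $\xi=(\phi-2\pi m-\pi/2)_+$. It has compact support, and $\xi\le\pi/2$ by the definition of the type. Where $\xi>0$ we have $\sin\phi=\cos\xi$ and $\cos\phi=-\sin\xi$. Testing the stationary equation with $\xi$ gives
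\[
0\le\langle L\xi,\xi\rangle=\int\xi\,(F-\cos\xi-\xi\sin\xi).
\]
On $[0,\pi/2]$ we have $\cos\xi+\xi\sin\xi\ge1>F$, so $\xi=0$. The lower bound follows by applying this to $\bar\phi$.
\end{proof}

\subsection{Collapse of bubbles and drops}

We now replace the force by a larger one that depends on one coordinate only.

\begin{proposition}\label{P1}
Let $G$ be a Lipschitz function on $\R$ with $0\le G\le1$ and $J=\int G<8/\pi$. If $F(x,y)\le G(y)$, then every state satisfies $\phi<\pi/2$. The same holds if $F(x,y)\le G(x)$.
\end{proposition}

\begin{proof}
The two cases differ by exchanging the coordinates, so we treat the first. We show that a kink-antikink pair costs energy in one dimension, use this to build a barrier on a strip, and slide the barrier across the state.

\emph{Step 1: a small one-dimensional solution.} Put $\kappa^2=2\sqrt2/\pi$. Let $S(s)=\sin s$ for $|s|\le\pi/4$ and $S(s)=\kappa^2s$ otherwise. This function is continuous and increasing, and $S(s)\ge\kappa^2s$ for $s\ge0$. Convex minimization gives a solution $u\in H^2(\R)$ of $-u''+S(u)=G$, and $u\ge0$ by the maximum principle. Thus $-u''+\kappa^2u\le G$. Using $0\le G\le1$ and $J<8/\pi$, we get
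\[
u\le\frac{e^{-\kappa|y|}}{2\kappa}*G\le\frac{1-e^{-4\kappa/\pi}}{\kappa^2}<0.78<\frac\pi4 .
\]
Hence $-u''+\sin u=G$.

\emph{Step 2: an energy gap.} For $v\in H^1(\R)$ define
\[
E_1[v]=\int\Big(\tfrac12v'^2+U(v)-Gv\Big)dy .
\]
We claim that $E_1[v]\ge E_1[u]$ for all $v$, and that for some $\eta>0$,
\begin{equation}\label{gap}
v\ge u,\ \ \max v\ge\frac\pi2\ \ \Longrightarrow\ \ E_1[v]\ge E_1[u]+\eta .
\end{equation}
With $w=v-u$, the equation for $u$ gives
\begin{gather*}
E_1[v]-E_1[u]=\int\Big(\tfrac12w'^2+V(u,w)\Big)dy,\\
V(u,w)=U(u+w)-U(u)-w\sin u .
\end{gather*}
Let $H=\sup v$. There are three cases.

First let $H\le\pi$. The quantity $V$ is the height of $U$ above its tangent at $u\in[0,\pi/4]$. It is nonnegative for $v\le u$, because $U$ is convex on $[0,u]$ and the tangent is nonpositive for $v\le0$. As $v$ goes from $u$ to $\pi$, the height increases until $v=\pi-u$ and then decreases. Its final value $1+\cos u-(\pi-u)\sin u$ decreases with $u$ and exceeds $0.04$ at $u=\pi/4$. So $V\ge0$ for all $v\le\pi$. Since $V/w^2\to\frac12\cos u$ as $w\to0$, compactness also gives $V\ge cw^2$ for $u\le v\le\pi$. Both claims follow in this case, because the $H^1(\R)$ norm controls $\max w$, which is at least $\pi/4$ in \eqref{gap}. Taking $v=0$ shows that $E_1[u]\le0$.

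Next let $\pi\le H\le2\pi$. On this interval $\Theta(H)=4[1-\cos(H/2)]$ is concave, and it equals $4H/\pi$ at both ends. The function $v$ rises to $H$ and falls back to zero, so \eqref{bog} gives
\begin{equation}\label{pair}
E_1[v]\ge2\Theta(H)-JH\ge\Big(\frac8\pi-J\Big)H\ge8-\pi J .
\end{equation}
The last number is positive and $E_1[u]\le0$, so both claims hold.

Finally let $H>2\pi$. By periodicity of $U$,
\[
E_1[v]=E_1[\min(v,2\pi)]+E_1[(v-2\pi)_+].
\]
The first term obeys \eqref{pair}. The second is at least $E_1[u]$, by induction on $\lceil H/2\pi\rceil$. This proves the claims.

\emph{Step 3: a barrier.} Let $\phi$ be a state. Choose $b(y)=C\sech(cy)$ with $b(y)>|\phi(x,y)|$ everywhere. On the strip $\Omega=(0,\ell)\times\R$, minimize
\[
E_\Omega[w]=\int_\Omega\Big(\tfrac12|\nabla w|^2+V(u,w)\Big)
\]
over $w\in H^1(\Omega)$ with $w=b$ on both edges.

By Step 2, $E_\Omega[w]\ge\frac12\|\partial_xw\|_2^2$. The Poincar\'e inequality and $|V|\le w^2/2$ then bound minimizing sequences in $H^1(\Omega)$. In the identity
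\[
V=U(w)\cos u-(w-\sin w)\sin u
\]
the first term is nonnegative. The integral of the second is weakly continuous, since $|w-\sin w|\le w^2$ and $u\to0$ at infinity. So a minimizer exists. We may take $w\ge0$, because
\[
E_\Omega[w]=E_\Omega[w_+]+E_\Omega[\min(w,0)]
\]
and the last term is nonnegative. Then $\Psi=u+w\ge0$ is continuous on $\overline\Omega$ and is a classical solution of $-\nabla^2\Psi+\sin\Psi=G$ in $\Omega$.

For $\ell\ge2$, the competitor that falls linearly from $b$ to zero within unit distance of each edge has energy independent of $\ell$. Hence
\[
\int_0^\ell\big(E_1[\Psi(x,\cdot)]-E_1[u]\big)\,dx\le C'
\]
with $C'$ independent of $\ell$. Fix $\ell>C'/\eta$. By \eqref{gap} there is an $x_0\in(0,\ell)$ with $\Psi(x_0,y)<\pi/2$ for all $y$.

\emph{Step 4: sliding.} We use the method of Berestycki and Nirenberg \cite{Berestycki1991}. Let $\phi_\tau(x,y)=\phi(x+\tau,y)$, and let $T$ be the closed set of $\tau$ for which $\phi_\tau\le\Psi$ on $\overline\Omega$. On the edges $\phi_\tau<\Psi$ for every $\tau$.

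If $\tau\notin T$, then $\phi_\tau-\Psi$ has a positive maximum at an interior point, and $\phi_\tau>\pi/2$ there. Indeed, otherwise $0\le\Psi<\phi_\tau\le\pi/2$ at that point, and
\[
-\nabla^2(\phi_\tau-\Psi)\le\sin\Psi-\sin\phi_\tau<0 ,
\]
which is impossible at a maximum. Since $\{\phi\ge\pi/2\}$ is compact, $T$ contains all large $\tau$.

If $\tau\in T$, the strong maximum principle gives $\phi_\tau<\Psi$. On any bounded part of $\overline\Omega$ this persists for nearby $\tau$, so by the preceding paragraph $T$ is open. Therefore $T=\R$, and $\phi(x,y)\le\Psi(x_0,y)<\pi/2$ for all $x,y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We have $F\le ae^{-y^2/\sigma^2}$ and $F\le\max\{F(x,0),0\}$. These majorants have integrals $a\sqrt\pi\sigma$ and $2a/B$. Under \eqref{small}, Proposition~\ref{P1} applies to $\phi$ and to $\bar\phi$, so every state satisfies $|\phi|<\pi/2$. The sine is increasing in this range, so the difference of two states cannot have a positive maximum. Hence there is at most one state. Lemma~\ref{L2} provides one and shows that it is stable. By Lemma~\ref{L1}(c) every damped solution comes arbitrarily close to it, and therefore converges to it.
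\end{proof}

\subsection{Bubbles, drops and their bound states}

Lemma~\ref{L2} gives a stable state in each $\mathcal C_{m,n}$, but these states could all coincide. We now show that they use all the available walls.

By Lemma~\ref{L1}(a), $E$ has global minimizers, which we call ground states. Let $E_0\le0$ be their energy. Let $N$ be the least first index among their types. By mirror symmetry, $N$ is also the least second index.

We use a comparison familiar from the theory of periodic variational problems \cite{Moser1986,Bangert1989}. For $\phi,\Phi\in H^1$ and an integer $k\ge0$, put
\[
\psi_+=\max(\phi,\Phi-2\pi k),\qquad\psi_-=\min(\phi+2\pi k,\Phi).
\]
Both lie in $H^1$, since $\psi_+-\phi=\Phi-\psi_-=(\Phi-2\pi k-\phi)_+$. The gradient and potential terms are merely exchanged, and $\psi_++\psi_-=\phi+\Phi$. Hence
\begin{equation}\label{swap}
E[\psi_+]+E[\psi_-]=E[\phi]+E[\Phi].
\end{equation}

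\begin{proposition}\label{P2}
For all $0<B<1$ and $\sigma>0$, there is a stable state of every type $(m,n)$ with $0\le m,n\le N$. Moreover,
\begin{equation}\label{Nbound}
N\ge\frac{|E_0|}{4\pi Q}-\frac34 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Phi$ be a ground state with first index $N$. By Lemma~\ref{L3}, $\Phi\le2\pi N+\pi/2$.

Let $\phi$ be any minimizer on $\mathcal C_{m,n}$. Its first index is at most $m$. Suppose it is smaller, so that $\phi\le(2m-1)\pi$, and take $k=N-m$ in \eqref{swap}. Then $\psi_+\in\mathcal C_{m,n}$, so $E[\psi_+]\ge E[\phi]$. It follows that $\psi_-$ is a ground state. But $\psi_-\le(2N-1)\pi$, which contradicts the definition of $N$. So the first index is $m$. The same argument for $\bar\phi$, which minimizes on $\mathcal C_{n,m}$, shows that the second index is $n$. Lemma~\ref{L2} now gives the first assertion.

Next apply \eqref{swap} to the ground states $\Phi$ and $\bar\Phi$ with $k=1$. It shows that $\max(\Phi,\bar\Phi-2\pi)$ is a ground state. This state lies above $\Phi$ and agrees with it outside a compact set, so it equals $\Phi$ by the strong maximum principle. Thus $\bar\Phi\le\Phi+2\pi$, which gives $-\Phi\le2\pi N+5\pi/2$. Consequently
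\[
|E_0|\le\int F\Phi\le Q\big[\max\Phi+\max(-\Phi)\big]\le Q(4\pi N+3\pi),
\]
and \eqref{Nbound} follows.
\end{proof}

It remains to find one configuration of low energy. We use a stack of long, nested kinks.

\begin{proof}[Proof of Theorem~\ref{T2}]
The function $f(s)=2\sinh s\,\sech^2s$ has its maximum $1$ at $s_0=\operatorname{arcsinh}1\simeq0.88$. For $0<\lambda<1/2$, let $R$ be the rectangle $|x+s_0/B|\le\lambda/B$, $|y|\le\sigma/\lambda$. Then
\[
\int_RF\ge\frac{2\lambda}{B}\sqrt\pi\,\sigma a\mu_\lambda,\qquad
\mu_\lambda=\erf(1/\lambda)\min_{|s-s_0|\le\lambda}f(s),
\]
where $\mu_\lambda\le1$ and $\mu_\lambda\to1$ as $\lambda\to0$.

Given $\epsilon>0$, put $k=\lfloor\epsilon\lambda^2/(2\pi B)\rfloor$. Let $h(\rho)$ solve
\[
h'=-\sqrt{2U(h)+\epsilon^2},\qquad h(0)=2\pi k,
\]
until it reaches zero, and continue it by zero. It vanishes for $\rho\ge\lambda^2/B$. Define $v=h(\rho)$ with
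\[
\rho=\max\{|x+s_0/B|-\lambda/B,\ |y|-\sigma/\lambda,\ 0\}.
\]
Since $\lambda+\lambda^2<s_0$, the support of $v$ lies where $F>0$. The level curves of $v$ are rectangles of perimeter at most
\[
P=\frac{4\lambda}{B}\Big(1+2\lambda+\frac{B\sigma}{\lambda^2}\Big).
\]
On the slopes $\frac12h'^2+U(h)\le h'^2$, and elsewhere this density vanishes. The coarea formula gives
\[
\int\Big(\tfrac12|\nabla v|^2+U(v)\Big)\le P\int_0^{2\pi k}\!\sqrt{2U+\epsilon^2}\le Pk(8+2\pi\epsilon).
\]
Also $\int Fv\ge2\pi k\int_RF$. Using $\pi^{3/2}=8/\sigma_*$, we find
\begin{equation}\label{trial}
\begin{split}
E[v]\le\frac{32\lambda k\sigma}{B\sigma_*}\Big[&\frac{\sigma_*}{\sigma}\Big(1+\frac{\pi\epsilon}{4}\Big)\Big(1+2\lambda+\frac{B\sigma}{\lambda^2}\Big)\\
&-(1-B^2)\mu_\lambda\Big].
\end{split}
\end{equation}

Let $4\theta=1-\sigma_*/\sigma_0>0$. First fix $\lambda$ so that
\[
(1+2\lambda)\sigma_*/\sigma_0-\mu_\lambda\le-3\theta .
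\]
Then fix $B_0$ so that $B_0\sigma_*/\lambda^2+B_0^2\le\theta$. Finally take
\[
\epsilon=\frac{4\theta\lambda^2}{\pi\sigma_*}\,\frac{\sigma}{1+B\sigma}.
\]
Because $1+2\lambda\le\lambda^{-2}$, the terms containing $\epsilon$ contribute at most $\theta$ to the bracket in \eqref{trial}. The bracket is therefore at most $-\theta$. Since $Q\le2\sqrt\pi\sigma/B$, we obtain $E_0\le E[v]\le-2\pi\lambda\theta kQ$. Now \eqref{Nbound} gives
\[
N\ge\frac{\lambda\theta}{2}\left\lfloor\frac{2\theta\lambda^4}{\pi^2\sigma_*}\,\frac{\sigma}{B(1+B\sigma)}\right\rfloor-\frac34 .
\]
The quantity $\sigma/[B(1+B\sigma)]$ tends to infinity as $B\to0$, uniformly for $\sigma\ge\sigma_0$. After decreasing $B_0$, we have $N\ge c\sigma/[B(1+B\sigma)]$, and Proposition~\ref{P2} completes the proof.
\end{proof}

\subsection{Discussion}

For fixed $\sigma>\sigma_*$, Theorem~\ref{T2} gives at least of order $B^{-2}$ stable states as $B\to0$. For $\sigma\ge1/B$ it gives at least of order $B^{-4}$. The single bubble, the single drop and the two-kink bubble bound to a drop, which are the structures displayed in Ref.~\cite{GMG2017}, have types $(0,1)$, $(1,0)$ and $(1,2)$. For small $B$ they all coexist, so the parameters alone do not determine the final structure.

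Condition \eqref{small} also bounds the length of the force. For
\[
B>\sqrt{1+4/\pi^2}-2/\pi\simeq0.549
\]
there is no bubble or drop at any width. This includes the range $1/3<B^2<1$, where the simulations showed only a displacement of the line soliton.

The method also applies at specific parameter values. We have
\[
\min_{|s|\le\pi/2}[U(s)-Fs]=-\int_0^{|F|}\arcsin s\,ds\ge-\Big(\frac\pi2-1\Big)F^2,
\]
because the integral divided by $F^2$ increases with $|F|$. So on $\mathcal C_{0,0}$ we have $E\ge-K$, where
\[
K=\Big(\frac\pi2-1\Big)\int F^2=\Big(\frac\pi2-1\Big)\frac{8a^2\sigma}{3B}\sqrt{\frac\pi2}.
\]
Suppose that some $v$ with $0\le v\le2\pi$ has $E[v]<-K$. By Lemma~\ref{L3}, the stable minimizer on $\mathcal C_{1,0}$ cannot have type $(0,0)$. It is then a drop, and its mirror image is a stable bubble.

For $|s|\le\pi/\sqrt2$, let $v=\pi-\sqrt2\,s$ on the boundary of the rectangle $-x_2-s<x<-x_1+s$, $|y|<Y+s$. Set $v=2\pi$ inside the smallest rectangle and $v=0$ outside the largest. The coarea formula gives exactly
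\begin{gather*}
E[v]=4\sqrt2\,\pi\,(x_2-x_1+2Y)-2\pi Q\,\langle q\rangle,\\
q(s)=\big[\sech B(x_1-s)-\sech B(x_2+s)\big]\erf\frac{Y+s}{\sigma},
\end{gather*}
where $\langle\cdot\rangle$ is the mean over $|s|\le\pi/\sqrt2$.

\emph{(i)} Let $B=0.2$ and $\sigma=10$, one of the cases simulated in Ref.~\cite{GMG2017}. Here $2\pi Q>1069$ and $K<88$. Take $(x_1,x_2,Y)=(0,12,10)$. From $1-z^2/2\le\sech z\le2e^{-z}$ we get
\[
q(s)\ge(1-0.182\,e^{-s/5})\erf(1+s/10)-s^2/50 .
\]
The first factor has mean above $0.81$. The second is concave, so its mean is at least the average of its end values, which exceeds $0.82$. Both factors increase with $s$, so Chebyshev's integral inequality gives
\[
\langle q\rangle>0.81\times0.82-\pi^2/300>0.63 .
\]
Hence $E[v]<569-673<-K$, and a stable bubble and a stable drop exist.

\emph{(ii)} Let $B=0.02$ and $\sigma=3$. Here $2\pi Q>3339$ and $K<286$. Take $(x_1,x_2,Y)=(12,98,8)$. Then $q$ is increasing and $q(-\pi/\sqrt2)>0.66$. Hence $E[v]<1813-2203<-K$, and again a stable bubble and a stable drop exist.

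The second example lies below the estimated critical width $3.7$, so that estimate is not a lower bound for the family \eqref{force}. This does not conflict with the simulations, since a force with $B=0.02$ does not fit in the $120\times120$ box used there.

\section{Bubbles and drops in related systems}\label{Sec:4}

\subsection{Robustness of the threshold}

The particular profile \eqref{force} is not essential. Let $F=f(Bx)g(y)$, where $f$ and $g$ are smooth, Lipschitz and exponentially decaying. Assume that $f$ is odd, $g\ge0$ and $\max f\,\max g<1$. Define
\[
J=\max f\int g\,dy .
\]
If $J<8/\pi$, the conclusions of Theorem~\ref{T1} hold for every $B>0$. If $J>8/\pi$, stable states of all types with $m,n\le c/B$ exist for small $B$.

Indeed, Lemmas~\ref{L1}--\ref{L3} and the propositions use only the regularity, decay and oddness of $F$ and the bound $|F|<1$, with $Q=\int\max(F,0)$. The first statement follows by taking $G=g\max f$. For the second, center $R$ at a maximum of $f(Bx)$ and give it half-width $1/\lambda$ in $y$. For fixed small $\lambda$ and $\epsilon$, the computation leading to \eqref{trial} gives
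\[
E[v]\le-\frac{4\lambda k}{B}\,(\pi J-8-\delta),
\]
where $\delta$ is as small as we wish once $\lambda$, $\epsilon$ and then $B$ are small. Since $k$ and $Q$ are both of order $1/B$, Proposition~\ref{P2} applies. For example, the profile $g=\sech(y/s)$, also considered in Ref.~\cite{GMG2017}, has the threshold $s\max f=8/\pi^2$.

\subsection{Critical fields and phase transitions}

The constant has a simple meaning. A long bubble has two walls, which together cost $16$ per unit length, while the force supplies the work $2\pi J$. These balance at $J=8/\pi$. In a JJ, a line current $J$ produces a phase gradient $J/2$ on each side. The threshold is reached when this gradient equals $4/\pi$, the lower critical field of a long junction in these units \cite{Barone1982}. Such a balance by itself only compares energies. Theorem~\ref{T1} shows that below it there are no metastable or unstable structures either.

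Above the threshold, each stable state constructed here lies in an energy well of the form \eqref{well}. By Lemma~\ref{L1}(b) and the mountain pass theorem \cite{Ambrosetti1973}, between any two of them there is a further state, whose energy is the height of the lowest pass. It plays the role of the critical germ in the nucleation picture of Ref.~\cite{GMG2017}.

\section{Conclusions and final remarks}\label{Sec:5}

We have proved that a localized dipole force sustains nonlinearly stable sG bubbles, drops and bound states, and that its exact critical width is $8/\pi^{3/2}$. At or below this width, every damped solution of finite energy relaxes to a single state without walls. Above it, a long enough force supports independently prescribed numbers of bubble and drop walls, up to the bound \eqref{count}.

Some questions remain open. We have found the infimum of $\sigma_c(B)$ and its limit as $B\to0$, but not its value at a given $B$. The count \eqref{count} is a lower bound, and we have not shown that its order is optimal. Finally, our results describe the possible final states on the infinite plane, and do not say which of them the breakup of a line soliton selects. A way to control that selection would let a single current dipole in a two-dimensional JJ store a chosen pair of fluxon numbers.

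\end{document}
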